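\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,hyperref}
\allowdisplaybreaks[4]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\tr}{\mathrm{T}}

\begin{document}
\title[Andrews--Gordon Matrices and Their Duals]{All Modular Nahm Sums for the Andrews--Gordon Matrices and Their Duals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Shi and Wang proved that the duals of Zagier's rank three Nahm sums are modular. Their first main theorem evaluates four sums for the inverse of the Andrews--Gordon matrix of modulus $9$. We extend this theorem to every rank and prove its converse. For each $r\geq1$, the rank $r$ Andrews--Gordon matrix and its inverse each occur in exactly $r+1$ modular triples, and Zagier's duality matches the two lists. No condition is placed on the modulus $2r+3$ or on the rational linear term. The main step shows that a Galois conjugate of the asymptotic series at $q=1$ diverges factorially unless the linear term is of a special form. We also obtain short product formulas in rank three.
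\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $q=e^{2\pi\ii\tau}$ with $\mathrm{Im}\,\tau>0$, and let $\N=\Z_{\geq0}$. We write $(a;q)_n=\prod_{k=0}^{n-1}(1-aq^k)$, where several arguments indicate a product, and put $J_m=(q^m;q^m)_\infty$, $J_{a,m}=(q^a,q^{m-a},q^m;q^m)_\infty$ and $\eta=q^{1/24}J_1$. The Rogers--Ramanujan identities are the case $r=1$ of the Andrews--Gordon identities \cite{Andrews}:
\begin{equation}\label{AG}
\sum_{n\in\N^r}\frac{q^{N_1^2+\cdots+N_r^2+N_s+\cdots+N_r}}{(q;q)_{n_1}\cdots(q;q)_{n_r}}=\frac{J_{s,2r+3}}{J_1},\qquad 1\leq s\leq r+1,
\end{equation}
where $N_i=n_i+\cdots+n_r$. The left sides are examples of \emph{Nahm sums}
\[
f_{A,B,C}(q)=\sum_{n\in\N^r}\frac{q^{\frac12n^\tr An+B^\tr n+C}}{(q;q)_{n_1}\cdots(q;q)_{n_r}},
\]
in which $A$ is a rational positive definite symmetric matrix, $B\in\Q^r$ and $C\in\Q$. We call $(A,B,C)$ \emph{modular} if $f_{A,B,C}$ is invariant under a subgroup of finite index in $\mathrm{SL}_2(\Z)$ and meromorphic at the cusps. Nonzero weights do not occur \cite{VZ}. Nahm's problem is to find all modular triples.

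Zagier \cite{Zagier} solved this problem in rank one and listed candidates in ranks two and three. He also suggested that modularity should be preserved by the duality
\begin{equation}\label{dual}
(A,B,C)\longmapsto\Big(A^{-1},\,A^{-1}B,\,\tfrac12B^\tr A^{-1}B-\tfrac r{24}-C\Big).
\end{equation}
This fails in general, by counterexamples of Wang and of Cao and Wang (see \cite[Section 1]{SW}). Nevertheless, Shi and Wang \cite{SW} confirmed it for Zagier's rank three list. Their Theorem 1.1 treats Example 9, which is the case $r=3$ of \eqref{AG}. It writes each of the four dual sums as a combination of sixteen products.

Less is known about the completeness of such lists. Keegan and Nahm \cite{KN} used a computer to look for admissible vectors $B$ for given matrices. Hakimoglu-Brown classified the modular triples of rank two \cite{HB2}. In rank three he proved finiteness outside two explicit families, without determining the finite set \cite{HB3}. Here we settle both existence and completeness for the Andrews--Gordon matrices and their inverses in all ranks.

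Throughout, $p=2r+3$, the standard basis of $\Q^r$ is $e_1,\dots,e_r$, and $e_0=0$. For a vector $k$ we write $|k|=k_1+\cdots+k_r$. Let $T$ be the tadpole Cartan matrix, so that
\[
n^\tr Tn=n_1^2+(n_2-n_1)^2+\cdots+(n_r-n_{r-1})^2,\qquad (T^{-1})_{il}=\min(i,l).
\]
By \eqref{AG}, the triples $(2T^{-1},B_s,C_s)$ are modular, where
\[
B_s=T^{-1}(e_r-e_{s-1}),\qquad C_s=\frac{(p-2s)^2}{8p}-\frac1{24}\qquad(1\leq s\leq r+1).
\]
Their duals are $(\frac12T,B_s^\star,C_s^\star)$, where
\[
B_s^\star=\frac12(e_r-e_{s-1}),\qquad C_s^\star=\frac{s(p-2s)}{4p}-\frac{r+2}{24}.
\]

\begin{theorem}\label{thm-main}
Let $r\geq1$, $B\in\Q^r$ and $C\in\Q$.
\begin{enumerate}
\item The triple $(\frac12T,B,C)$ is modular if and only if $(B,C)=(B_s^\star,C_s^\star)$ for some $1\leq s\leq r+1$.
\item The triple $(2T^{-1},B,C)$ is modular if and only if $(B,C)=(B_s,C_s)$ for some $1\leq s\leq r+1$.
\end{enumerate}
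In particular, \eqref{dual} preserves modularity for every triple with one of these matrices.
\end{theorem}

The modularity in (1) comes from an explicit formula. Let $\varepsilon(m)=\frac2{\sqrt3}\sin\frac{\pi m}3\in\{0,\pm1\}$.

\begin{theorem}\label{thm-theta}
For $1\leq s\leq r+1$ we have
\[
f_{\frac12T,B_s^\star,C_s^\star}(q)=\Theta_s:=\frac{q^{-s^2/(2p)}}{\eta^r}\sum_{k\in\Z^r}\varepsilon(s+|k|)\,q^{\frac14(k_1^2+\cdots+k_r^2)+\frac16(s+|k|)^2},
\]
and this function is modular.
\end{theorem}

For $r=3$, the sums of Shi and Wang are $M^{(5-s)}(q)=f_{\frac12T,B_s^\star,0}(q^4)$. They found a single product for $M^{(2)}$ and asked for simpler formulas for the other three. Let $a(q)=\sum_{m,n\in\Z}q^{m^2+mn+n^2}$.

\begin{corollary}\label{cor-three}
We have
\begin{align*}
J_4^3M^{(1)}(q)&=a(q^2)J_{7,18}+3qJ_6^3J_{5,18}/J_2,\\
J_4^3M^{(3)}(q)&=q\,a(q^2)J_{1,18}+3J_6^3J_{7,18}/J_2,\\
J_4^3M^{(4)}(q)&=a(q^2)J_{5,18}-3q^2J_6^3J_{1,18}/J_2.
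\end{align*}
\end{corollary}
Since $a(q)=(J_1^3+9qJ_9^3)/J_3$ by \cite{BBG}, three products suffice in each case. We do not claim that this number is minimal.

The proof of Theorem \ref{thm-theta} is short. It expands powers of a theta function in $q$-Hermite polynomials, a method due to Cherednik and Feigin \cite{CF}. The converse statements need much more work. As in \cite{Zagier,VZ}, we start from the fact that the asymptotic series of a modular Nahm sum at $q=1$ is an exponential. The resulting polynomial equations for $B$ are hard to solve in general rank, so we study the growth of the coefficients. Write the linear term as $\frac12(e_r-u)$ in (1) and as $T^{-1}(e_r-u)$ in (2). We show that one Galois conjugate of the series diverges unless $u_1,\dots,u_{r-1}\in\N$. The leading coefficient then forces $u_r\in\Z$. Finally, the next coefficient places $u$ on an ellipsoid whose only points in $\N^{r-1}\times\Z$ are $e_0,\dots,e_r$.

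Section \ref{sec-pre} contains the facts we need about asymptotics and $q$-Hermite polynomials. Theorem \ref{thm-theta} and Corollary \ref{cor-three} are proved in Section \ref{sec-dual}. Section \ref{sec-div} establishes the divergence, and Section \ref{sec-class} completes the proof of Theorem \ref{thm-main}.

\section{Preliminaries}\label{sec-pre}

\subsection{Asymptotic series}
For $u\in\Q^r$ put
\[
G(u)=f_{\frac12T,\frac12(e_r-u),0},\qquad
F(u)=q^{\frac14(e_r-u)^\tr T^{-1}(e_r-u)}f_{2T^{-1},T^{-1}(e_r-u),0}.
\]
Let $q=e^h$ with $h\to0^-$. By \cite[Theorem 2.3]{VZ},
\[
f_{A,B,0}/f_{A,0,0}\sim z_1^{B_1}\cdots z_r^{B_r}\big(1+a_1(B)h+a_2(B)h^2+\cdots\big).
\]
Here the $a_k$ are polynomials, and $z$ is the unique solution in $(0,1)^r$ of $1-z_i=\prod_lz_l^{A_{il}}$. Put
\[
\xi=e^{\pi\ii/p},\qquad Q_i=\frac{\sin((i+1)\pi/p)}{\sin(\pi/p)},\qquad Q^u=\prod_{i=1}^rQ_i^{u_i},\qquad\Lambda=\mathrm{diag}(Q_i^2-1)_{i=1}^r.
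\]
We have $Q_0=1$, $Q_{r+1}=Q_r$ and $Q_{i-1}Q_{i+1}=Q_i^2-1$. Hence $z_i=Q_i^{-2}$ for $A=\frac12T$, and $z_i=1-Q_i^{-2}=Q^{-Te_i}$ for $A=2T^{-1}$. In particular
\[
G(u)/G(0)\sim Q^u\,\Phi(u;h),\qquad\Phi(u;h)=1+\sum_{k\geq1}\Phi_k(u)h^k,
\]
with polynomials $\Phi_k$. The first part of the next lemma is a form of Zagier's observation that duality reverses the sign of $h$.

\begin{lemma}\label{lem-asy}
We have $F(u)/F(0)\sim Q^u\Phi(u;-h)$. The polynomial $\Phi_1$ is quadratic, with leading part $-\frac14u^\tr Ku$, where $K=(T+2\Lambda^{-1})^{-1}$.
\end{lemma}
\begin{proof}
Insert $1-q^{n_i}$ in the sum and shift $n_i$. This gives
\[
G(u)=G(u-2e_i)+q^{b_i}G(u-Te_i),\qquad b_i=\tfrac14T_{ii}+\tfrac12(\delta_{ir}-u_i),
\]
and the same relation for $F$ with $q^{-b_i}$ in place of $q^{b_i}$. Thus
\begin{equation}\label{rec}
\Phi(u;h)=Q_i^{-2}\Phi(u-2e_i;h)+(1-Q_i^{-2})e^{hb_i}\Phi(u-Te_i;h).
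\end{equation}
Let $P$ be a polynomial of degree $d\geq1$ with leading part $P_d$. The part of degree $d-1$ of $P(u)-Q_i^{-2}P(u-2e_i)-(1-Q_i^{-2})P(u-Te_i)$ is $(1-Q_i^{-2})(K^{-1}\nabla P_d)_i$, which is nonzero for some $i$. So \eqref{rec} and $\Phi(0;h)=1$ determine the $\Phi_k$ successively. This proves the first claim. The coefficient of $h$ in \eqref{rec} gives the second.
\end{proof}

If a modular function has a finite limit as $h\to0^-$, its expansion at the cusp $0$ shows that the error is exponentially small. We use this without further comment.

\subsection{$q$-Hermite polynomials}
Define $H_n(x)$ by
\begin{equation}\label{gen}
\sum_{n\geq0}\frac{H_n(x)z^n}{(q;q)_n}=\frac1{(zx,z/x;q)_\infty},
\end{equation}
and let $\mathrm{CT}$ denote the constant term in $x$. The recurrence and the orthogonality relation are \cite{GR}
\begin{gather}
(x+x^{-1})H_n=H_{n+1}+(1-q^n)H_{n-1},\label{three}\\
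\tfrac12\mathrm{CT}\big[(q,x^2,x^{-2};q)_\infty H_mH_n\big]=(q;q)_n\delta_{mn}.\nonumber
\end{gather}
The quintuple product identity can be written as
\[
\frac{(q,x^2,x^{-2};q)_\infty}{(q^{1/2}x,q^{1/2}/x;q)_\infty}=(x-x^{-1})\,\omega,\qquad\omega=\sum_{m\in\Z}\varepsilon(m)q^{(m^2-1)/6}x^{-m}.
\]
Together with \eqref{gen} and orthogonality, it gives
\begin{equation}\label{functional}
\tfrac12\mathrm{CT}\big[(x-x^{-1})\,\omega H_n\big]=q^{n/2}.
\end{equation}
We also need
\[
\gamma=\frac1{J_1}\sum_{n\in\Z}q^{n^2/4}x^n,\qquad
D_tf(x)=q^{-t/4}\,\frac{x^tf(q^{-1/2}x)-x^{-t}f(q^{1/2}x)}{x-x^{-1}}.
\]
For integer $t$, the $D_t$ are essentially the quantum $Q$-system operators of Di Francesco and Kedem \cite{DFK}.

\begin{lemma}[cf.\ \cite{CF}]\label{lem-herm}
We have $q^{1/4}D_1H_n=q^{-n/2}H_n$, $D_1(\gamma^if)=\gamma^iD_{i+1}f$, and
\[
\gamma H_m=\sum_{n\geq0}\frac{q^{(n-m)^2/4}}{(q;q)_n}H_n.
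\]
\end{lemma}
\begin{proof}
Applying $q^{1/4}D_1$ to the right side of \eqref{gen} replaces $z$ by $q^{-1/2}z$. The second identity follows from $\gamma(q^{\mp1/2}x)=q^{-1/4}x^{\pm1}\gamma(x)$. For $m=0$, the coefficient of $x^N$ in the third is the Durfee rectangle identity $\sum_{a-b=N}q^{ab}/((q;q)_a(q;q)_b)=1/J_1$. Both sides satisfy the recurrence \eqref{three} in $m$, because $n+\frac14(n-m-1)^2=m+\frac14(n-m+1)^2$.
\end{proof}

\section{Nahm sums dual to the Andrews--Gordon sums}\label{sec-dual}

For $u\in\N^r$ define a Laurent polynomial $\chi_u$ and coefficients $c_m=-c_{-m}$ by
\[
\chi_u=D_{r+1}^{u_r}\cdots D_2^{u_1}1,\qquad(x-x^{-1})\chi_u=\sum_mc_m(q)x^m.
\]
Here $c_m\in\Z[q^{\pm1/4}]$, and all $m$ with $c_m\neq0$ have the same parity.

\begin{proof}[Proof of Theorem \ref{thm-theta}]
Define $\Theta_m$ by the same formula for every $m\in\Z$. The substitutions $k\mapsto-k$ and $k\mapsto k-(2,\dots,2)$ give
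\begin{equation}\label{sym}
\Theta_{-m}=\Theta_{m+p}=-\Theta_m.
\end{equation}
The exponent of $q$ in $\eta^r\Theta_m$ is the positive definite form $\frac14\sum k_i^2+\frac16|k|^2$ evaluated at $k+\frac{2m}p(1,\dots,1)$. So $\eta^r\Theta_m$ is a theta series of weight $r/2$ with periodic coefficients, and $\Theta_m$ is modular.

Let $u\in\N^r$ and $0<q<1$. By Lemma \ref{lem-herm},
\[
q^{|u|/4}\gamma^r\chi_u=q^{|u|/4}D_1^{u_r}\gamma\cdots D_1^{u_1}\gamma\cdot1=\sum_{n\in\N^r}\frac{q^{\frac14n^\tr Tn-\frac12u^\tr n}}{(q;q)_{n_1}\cdots(q;q)_{n_r}}H_{n_r}.
\]
The series converges absolutely and locally uniformly for $x\neq0$. Now \eqref{functional} gives
\begin{equation}\label{finite}
G(u)=\tfrac12\,q^{\frac{|u|}4+\frac r{24}-\frac16}\sum_mc_m(q)\,q^{m^2/(2p)}\,\Theta_m.
\end{equation}
For $u=e_{s-1}$ we have $q^{|u|/4}(x-x^{-1})\chi_u=q^{(1-s)/4}(x^s-x^{-s})$, and the theorem follows.
\end{proof}

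\begin{proof}[Proof of Corollary \ref{cor-three}]
The sum of $q^{k_1^2+k_2^2+k_3^2}$ over $|k|=n$ equals $q^{n^2/3}a(q^2)$ if $3\mid n$. Otherwise it equals $3q^{(n^2+2)/3}J_6^3/J_2$, by the product formula for the cubic theta function $c(q)$ in \cite{BBG}. Let $s\in\{1,2,4\}$, and split the sum in Theorem \ref{thm-theta} according as $s+|k|\equiv s$ or $-s\pmod3$. The triple product identity yields
\[
J_4^3M^{(5-s)}(q)=\varepsilon(s)q^{\frac13-s}\Big(q^{\frac23s^2}a(q^2)J_{9+4s,18}-3q^{2s^2+\frac23}\frac{J_6^3}{J_2}J_{9-8s,18}\Big).
\]
It remains to use $J_{18-b,18}=J_{b,18}=-q^bJ_{b+18,18}$.
\end{proof}

By Theorem \ref{thm-theta}, the modular function $\Theta_s/\Theta_1$ tends to $Q_{s-1}$ for $1\leq s\leq r+1$. By \eqref{sym}, $\Theta_m/\Theta_1$ tends to $(\xi^m-\xi^{-m})/(\xi-\xi^{-1})$ for every $m$. Hence \eqref{finite} gives
\begin{equation}\label{Phi}
\Phi(u;h)=q^{\frac{|u|}4-\frac1{2p}}\,\frac{\sum_mc_m(q)q^{m^2/(2p)}\xi^m}{\sum_mc_m(1)\xi^m}\qquad(u\in\N^r).
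\end{equation}
In particular $\Phi_k\in\Q(\xi)[u]$.

\section{Divergence of the asymptotic series}\label{sec-div}

Let $\Phi^\sigma$ be the image of $\Phi$ under the automorphism $\sigma:\xi\mapsto\xi^{p+4}=-\xi^4$ of $\Q(\xi)$.

\begin{theorem}\label{thm-div}
Let $u\in\Q^r$, and suppose that $u_i\notin\N$ for some $i<r$. Then the power series $\Phi^\sigma(u;h)$ has radius of convergence zero.
\end{theorem}

Each exponent $u_i\notin\N$ can create a singularity in the Borel transform. The choice of $\sigma$ makes one of these strictly nearest to the origin. The lemmas below control the others.

\subsection{Auxiliary results}
In this section a \emph{series} is a formal sum $\psi=\sum\psi_kh^k$ whose coefficients are holomorphic functions of one variable.

Consider an operator $P=P_0+hP_1+\cdots$, where $P_0$ is a nonvanishing function and the $P_k$ are differential operators. For $n\in\Z$ we have $P^n=P_0^n\sum_kh^kP_k(n)$ with $P_k(n)$ polynomial in $n$. Indeed, $P_0^{-n-1}PP_0^n=1+O(h)$ has coefficients polynomial in $n$, so $P_k(n+1)-P_k(n)$ is polynomial by induction on $k$. The same formula defines $P^\nu$ for real $\nu$, once a branch of $P_0^\nu$ is chosen. We take the positive branch where $P_0>0$. An identity between such polynomial coefficients, or the absence of a pole in them, holds for all exponents once it holds for all positive, or for all negative, integers. We call this \emph{interpolation}.

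Put $x=e^{\ii\theta}$. At \emph{level} $t>0$ let $\phi$ be the operator $t\theta+\frac h2\partial_\theta$. Then
\[
D_t=(\sin\theta)^{-1}\sin\phi.
\]
The transformation
\[
(\cT_t\chi)(\phi)=\big(e^{-h\partial_\theta^2/(4t)}\chi\big)(\phi/t)
\]
turns $\phi$ into multiplication by the variable, and $\theta$ into $\phi/t-\frac h2\partial_\phi$. We use the same names for operators before and after applying $\cT_t$. Put
\[
W=\phi^{-1}\sin\theta,\qquad V=\phi^{-1}\theta=\frac{1-Z}t,\qquad Z=\frac{th}{2\phi}\partial_\phi.
\]
By interpolation, all powers of $D_t$, $W$ and $V$ preserve even series holomorphic near $0$.

The operator $\Sigma_N=\sin(Nh\partial/2)/\sin(h\partial/2)$ has coefficients polynomial in $N$. For $N\in\N$ it sends $f(z)$ to $\sum_{l=0}^{N-1}f\big(z+\ii h(l-\frac{N-1}2)\big)$. Put
\[
\varsigma(z)=\frac{\sin(z/2)}{z/2},\qquad\Pi_N=\exp(\Sigma_N\log\varsigma),\qquad R(z,z')=\varsigma(z+z')\varsigma(z-z').
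\]
Note that $\cos z-\cos z'=\frac12(z'^2-z^2)R(z,z')$.

\begin{lemma}\label{lem-formula}
We have
\begin{equation}\label{half}
D_{1/2}^\nu1=q^{\nu(\nu-2)/8}\exp\big(-\Sigma_\nu\log(2\cos\tfrac\theta2)\big).
\end{equation}
On even series near $0$ we have
\begin{align}
W^{-\nu}&=\sum_{a,b\geq0}\mu_{ab}\,\theta^{2a}V^{-\nu}\theta^{2b},\label{WV}\\
(D_t^\nu\psi)(\phi)&=\Big[W_{\phi'}^{-\nu}\big(\Xi(\phi,\phi')\psi(\phi')\big)\Big]_{\phi'=\phi},\label{DW}
\end{align}
where $W_{\phi'}$ acts in the variable $\phi'$, and
\[
\sum\mu_{ab}z^{2a}z'^{2b}=\frac{\sin z'}{z'}R(z,z')^{-\nu-1},\qquad
\Xi=\frac{\sin\phi'}{\phi'}\,\frac{\Pi_{1-2\nu}(0)^{1/2}}{\Pi_{1-\nu}(\phi+\phi')\Pi_{1-\nu}(\phi-\phi')}.
\]
\end{lemma}
\begin{proof}
By interpolation it suffices to treat $\nu=n$ or $\nu=-n$ with $n\in\N$. Formula \eqref{half} follows by induction from
\[
2x^{1/2}\cos\big(\tfrac\theta2-\tfrac{\ii hn}4\big)-2x^{-1/2}\cos\big(\tfrac\theta2+\tfrac{\ii hn}4\big)=q^{n/4}(x-x^{-1}).
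\]
On $e^{t\theta^2/h}\chi$, the operators $W^{-1}$ and $V^{-1}$ are $-h/2$ times differentiation with respect to $\cos\theta$ and $-\theta^2/2$, respectively. A change of variable in Cauchy's formula for the $n$-th derivative gives \eqref{WV}.

On $e^{-\phi^2/(th)}\psi$, the operator $\sin\theta$ is $f\mapsto(f(\phi-\ii h/2)-f(\phi+\ii h/2))/(2\ii)$. By induction, $D_t^{-n}$ is $\prod_{k=1}^n\sinh(kh/2)$ times the $n$-th divided difference with respect to $\cos\phi$ at the nodes $\phi_l=\phi+\ii h(l-n/2)$, $0\leq l\leq n$. Likewise, $W^n$ is $\prod_{k=1}^n(kh/2)$ times the divided difference with respect to $-\phi^2/2$. The ratio of the two weights at $\phi_l$ is
\[
\prod_{k=1}^n\varsigma(\ii kh)\prod_{m\neq l}R(\phi_m,\phi_l)^{-1}.
\]
This is $\Xi(\phi,\phi_l)$ for $\nu=-n$, which proves \eqref{DW}.
\end{proof}

We say that $\psi$ has \emph{radius} at least $\varrho(\phi)$ if $\sum\psi_k(\phi)\zeta^k/k!$ converges locally uniformly in $\{(\phi,\zeta):|\zeta|<\varrho(\phi)\}$. This property is preserved by products and exponentials, since $(k+l)!\geq k!\,l!$. A \emph{profile} is a continuous, piecewise smooth, nonincreasing function $\varrho\geq0$ on $[0,\infty)$ that is positive exactly on a bounded interval $[0,\rho)$. Let $\cG(\varrho)$ be the set of series on $|\phi|<\rho$ with radius at least $\varrho(|\phi|)$.

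The function $\sin(Nz/2)/\sin(z/2)$ is holomorphic for $|z|<2\pi$. So by Cauchy's estimate, $\Sigma_Nf$ has radius at least $2\pi(\rho-|z|)$ when $f$ is holomorphic for $|z|<\rho$. Therefore
\begin{equation}\label{radii}
\begin{gathered}
\text{$D_{1/2}^\nu1$ has radius at least $2\pi(\pi-|\theta|)$,}\\
\text{$\Xi$ has radius at least $2\pi(2\pi-|\phi|-|\phi'|)$.}
\end{gathered}
\end{equation}

\begin{lemma}\label{lem-heat}
If $\psi\in\cG(\varrho)$ and $c\neq0$, then $e^{ch\partial^2/4}\psi$ has radius at least $\varrho^*(|\phi|)$, where $\varrho^*(y)=\min_{s\geq0}\big(\varrho(y+s)+s^2/|c|\big)$.
\end{lemma}
\begin{proof}
Let $|\phi|\leq y$, $0<\zeta<\varrho^*(y)$ and $m+k=N$. Put $s=(|c|\zeta m/N)^{1/2}$. Then $\varrho(y+s)>\zeta k/N$. By compactness, $|\psi_k|\ll k!\,(\zeta k/N)^{-k}$ on the disc of radius $s$ about $\phi$, uniformly in $m$ and $k$. Cauchy's estimate and Stirling's formula give
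\[
\frac{|c|^m}{4^mm!}|\psi_k^{(2m)}(\phi)|\ll\frac{m!\,k!\,N^N}{m^mk^k\zeta^N}\ll\frac{N\cdot N!}{\zeta^N}.
\]
Summing over $m$ proves the claim.
\end{proof}

Call a profile \emph{admissible} at level $t$ if $-\frac12\varrho'(y)\leq\min(y/t,\pi-y/t)$ on $(0,\rho)$. The norms in the next proof are in the spirit of the formal norms of Boutet de Monvel and Kr\'ee \cite{BK}.

\begin{lemma}\label{lem-adm}
If $\varrho$ is admissible, then $\sin\theta$ preserves $\cG(\varrho)$, and every power of $W$ preserves its even part. The bounds are uniform in parameters.
\end{lemma}
\begin{proof}
Let $0<\lambda<1$ and $\varrho_\lambda(y)=\lambda^3\varrho(y/\lambda)$. Define
\[
\Big\|\sum\psi_{a,k}\phi^ah^k\Big\|=\sum|\psi_{a,k}|\int_0^{\lambda\rho}y^{a+1}\frac{\varrho_\lambda(y)^k}{k!}\,dy.
\]
Elements of $\cG(\varrho)$ have finite norm, and series of finite norm lie in $\cG(\varrho_\lambda)$. For $b\geq1$, integration by parts gives
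\[
b\int_0^{\lambda\rho} y^{b-1}\frac{\varrho_\lambda^{k+1}}{(k+1)!}\,dy=\int_0^{\lambda\rho} y^b(-\varrho_\lambda')\frac{\varrho_\lambda^k}{k!}\,dy.
\]
Applying this to monomials, we obtain
\[
\|\theta\|\leq\sup\Big(\frac yt-\frac{\varrho_\lambda'}2\Big)\leq\lambda\pi,\qquad\|Z\|\leq\sup\frac{-t\varrho_\lambda'}{2y}\leq\lambda,
\]
the latter on even series. So $\sin\theta$ and $V^{-\nu}=t^\nu(1-Z)^{-\nu}$ are bounded. The function $R(z,z')$ has no zero for $|z|,|z'|<\pi$, so \eqref{WV} converges in norm. Now let $\lambda\to1$.
\end{proof}

For $1\leq\ell\leq t$ define a profile by
\[
\varrho_{\ell,t}(y)=\frac{\pi^2}\ell+\frac{(y-\pi)_+^2}{t-\ell}-\frac{y^2}t\qquad(0\leq y\leq\pi t/\ell).
\]
Here $z_+=\max(z,0)$, and the middle term is omitted if $t=\ell$. The function $-\frac12\varrho_{\ell,t}'$ equals $y/t$ on $[0,\pi]$ and then decreases linearly to $0$. Hence $\varrho_{\ell,t}$ is admissible at level $t$ when $t\geq2$.

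A \emph{chain} is a sequence $\chi^{(t)}=D_t^{\nu_t}\chi^{(t-1)}$, $t=t_0,t_0+1,\dots$, with real exponents $\nu_t$, where $t_0\in\{\frac12,2\}$ and $\chi^{(t_0-1)}=1$.

\begin{lemma}\label{lem-chain}
\textup{(1)} Let $1\leq\ell\leq t_1<t$. If $\cT_{t_1}\chi\in\cG(\varrho_{\ell,t_1})$, then $\cT_t\chi\in\cG(\varrho_{\ell,t})$. If moreover $t\geq2$ and $\chi$ is even, then $\cT_t(D_t\chi)$ and $\cT_t(\chi\sin\theta)$ lie in $\cG(\varrho_{\ell,t})$.

\textup{(2)} For every chain and every level $t\geq\frac32$ in it, $\cT_t\chi^{(t-1)}$ has positive radius in a neighbourhood of $|\phi|\leq\pi$, and $\cT_t\chi^{(t)}\in\cG(\varrho_{t,t})$.
\end{lemma}
\begin{proof}
(1) We have $\cT_t\chi(\phi)=(e^{ch\partial^2/4}\cT_{t_1}\chi)(t_1\phi/t)$ with $c=t_1(t-t_1)/t$. For $y'=t_1y/t+s\leq\pi t_1/\ell$,
\[
\frac{y'^2}{t_1}+\frac{(y-y')^2}{t-t_1}=\frac{y^2}t+\frac{s^2}c,\qquad
\frac{(y'-\pi)_+^2}{t_1-\ell}+\frac{(y-y')^2}{t-t_1}\geq\frac{(y-\pi)_+^2}{t-\ell},
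\]
the latter by the Cauchy--Schwarz inequality. Thus $\varrho_{\ell,t_1}(y')+s^2/c\geq\varrho_{\ell,t}(y)$, and this persists for larger $s$. So Lemma \ref{lem-heat} applies. The second claim follows from Lemma \ref{lem-adm}, because $D_t=W^{-1}\frac{\sin\phi}\phi$.

(2) Put $\psi=\cT_t\chi^{(t-1)}$, and first let $t=\frac32$. By \eqref{radii} and Lemma \ref{lem-heat}, $\psi\in\cG(\varrho^*)$ with
\[
\varrho^*(y)=\frac43\int_y^{3\pi/2}\min\big(\pi,\tfrac{3\pi}2-s\big)\,ds.
\]
Fix $y_0<\pi$, and put
\[
\rho=\min\big(2\pi-y_0,\tfrac{3\pi}2\big),\qquad\varrho(y)=\frac43\int_y^\rho\min\big(s,\tfrac{3\pi}2-s\big)\,ds.
\]
This profile is admissible, and on $[0,\rho]$ it is at most $\min(\varrho^*(y),2\pi(\rho-y))$. So $\Xi(\phi,\cdot)\psi\in\cG(\varrho)$ uniformly for $|\phi|\leq y_0$. By \eqref{DW} and Lemma \ref{lem-adm}, $D_t^\nu\psi$ has radius at least $\varrho(y_0)$ on $|\phi|\leq y_0$. This is enough, since
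\[
\varrho(y_0)-\varrho_{t,t}(y_0)=\frac43\int_0^{\pi-y_0}\Big(\big(\tfrac\pi2-s\big)_+-\big(\tfrac\pi2-2s\big)_+\Big)ds\geq0.
\]
For $t=2$ we have $\psi=1$. For $t\geq\frac52$, induction and (1) give $\psi\in\cG(\varrho_{t-1,t})$. In both cases $\Xi(\phi,\cdot)\psi\in\cG(\varrho_{t,t})$ for $|\phi|<\pi$, by \eqref{radii}. We conclude again by \eqref{DW} and Lemma \ref{lem-adm}.
\end{proof}

It remains to describe the singularity at $\phi=\pi$. Put $w=\pi-\phi$.

\begin{lemma}\label{lem-wall}
Let $t\geq\frac32$ and $\beta=\pi/t$, and let $\psi$ have positive radius near $\pi$. Then $D_t^\nu\psi=\sum_kh^kw^{\nu-k}f_k(\phi)$, where the $f_k$ are holomorphic in a fixed disc about $\pi$ and satisfy $|f_k|\leq M^{k+1}k!$ there, for some $M$. Moreover,
\begin{equation}\label{fk}
f_k(\pi)=\psi_0(\pi)\,2^{-k}\,\nu(\nu-1)\cdots(\nu-k+1)\,[s^k]\Omega_\nu(s),
\end{equation}
where
\[
\Omega_\nu(s)=\sin\beta\,\Big(\frac s{\cos\beta-\cos(\beta+s)}\Big)^{\nu+1}.
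\]
\end{lemma}
\begin{proof}
Give $w$ and $h$ degree one, and put $s=\frac h2\partial_w$. Then $D_t=(\sin(\beta+s))^{-1}w$ up to terms of higher degree. For any power series $\Omega$ we have $w\,\Omega(s)w^n=\big(\Omega-\frac s{n+1}\Omega'\big)w^{n+1}$. Also
\[
\Omega_n-\tfrac s{n+1}\Omega_n'=\sin(\beta+s)\,\Omega_{n+1}.
\]
So for $n\in\N$ we get $D_t^n\psi=\psi_0(\pi)\Omega_n(s)w^n$ up to terms of degree greater than $n$. Interpolation gives the stated form and \eqref{fk}.

Let $\phi_1$ lie on a small circle about $\pi$. Use the $\ell^1$ norm in which $(\phi-\phi_1)^ah^k$ has norm $\delta^{a+2k}a!/(a+k)!$. For small $\delta$ the series $\psi$ has finite norm, and the operators $\phi-\phi_1$, $h\partial_\phi$ and $h$ have norm at most $\delta$. So $D_t^{-1}$ is within $O(\delta)$ of a nonzero scalar, and its powers are given by convergent binomial series. Hence $D_t^\nu\psi$ has positive radius near $\phi_1$. This bounds $f_k$ on the circle, and the maximum principle bounds it inside.
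\end{proof}

\subsection{Proof of Theorem \ref{thm-div}}
Put $\kappa=p/2$ and $\cL(f)=(e^{-h\partial_\theta^2/(4\kappa)}f)(2\pi/\kappa)$, so that $\cL(x^m)=q^{m^2/(2p)}\xi^{4m}$. Write $\doteq$ for equality up to a factor $ae^{bh}$ with $a\neq0$. By \eqref{Phi}, we have $\Phi^\sigma(u;h)\doteq\cL(\chi_u\sin\theta)$ for $u\in\N^r$.

\medskip
\emph{Step 1: splitting into two chains.}
For $t+t'=\kappa$ we have
\begin{equation}\label{pair}
\cL(fg)=\Big[e^{\frac{tt'}{4\kappa}h\partial_\phi^2}\big(\cT_tf(\phi)\,\cT_{t'}g(2\pi-\phi)\big)\Big]_{\phi=2\pi t/\kappa},
\end{equation}
as one checks for $f=e^{a\theta}$ and $g=e^{b\theta}$. Since $\sin(2\pi-\phi)=-\sin\phi$, it follows that $\cL(\sin\theta\,(D_tf)g)=-\cL(\sin\theta\,f\,D_{t'}g)$. Hence, for $0\leq m<r$,
\begin{equation}\label{split}
\Phi^\sigma(u;h)\doteq\cL\Big(\sin\theta\,\big(D_{m+1}^{u_m}\cdots D_2^{u_1}1\big)\big(D_{\kappa-m-2}^{u_{m+1}}\cdots D_{1/2}^{u_r}1\big)\Big).
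\end{equation}
The omitted factor is $q^{|u|/4-1/(2p)}$ divided by the constant term on the right. That term is nonzero, since no level equals $\kappa/2=p/4$. By interpolation, \eqref{split} holds for all $u\in\Q^r$.

The index $i$ occurs at level $i+1$ or $\kappa-i-1$. Among the $i<r$ with $u_i\notin\N$, choose one that maximizes $I=\min(i+1,\kappa-i-1)$. Put
\[
\nu=u_i,\qquad I'=\kappa-I,\qquad\ell=I-\tfrac12,\qquad\beta=\pi/I,\qquad\beta'=\pi/I'.
\]
Then $\frac32\leq I<\kappa/2<I'$. Choose $m$ so that one chain ends with $D_I^\nu$, and call its last member $\chi$. Let $\widetilde\chi$ be the last member of the other chain, at level $I'-1$. By maximality, all exponents of this second chain at levels above $\ell$ lie in $\N$. If $\ell=1$, its member at level $\ell$ is the constant $1$. So Lemma \ref{lem-chain} gives
\[
\psi:=\cT_I\chi\in\cG(\varrho_{I,I}),\qquad\widetilde\psi:=\cT_{I'}(\widetilde\chi\sin\theta)\in\cG(\varrho_{\ell,I'}).
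\]
Put $\Upsilon(\phi)=\psi(\phi)\widetilde\psi(2\pi-\phi)$ and
\[
c=II'/\kappa,\qquad\phi_0=2\pi I/\kappa,\qquad d=\pi-\phi_0=c(\beta-\beta'),\qquad S=d^2/c.
\]
By \eqref{pair} and \eqref{split},
\begin{equation}\label{terms}
\Phi^\sigma(u;h)\doteq\sum_{N\geq0}h^N\sum_{k=0}^NA_{N,k},\qquad A_{N,k}=\frac{c^m}{4^mm!}\Upsilon_k^{(2m)}(\phi_0),
\end{equation}
where from now on $m=N-k$.

\medskip
\emph{Step 2: bounds on the disc $|\phi-\phi_0|\leq d$.}
For $s=|\phi-\phi_0|\leq d$ put $\varrho_0=(d^2-s^2)/c$. We claim that $\Upsilon$ has radius greater than $\varrho_0$ near each point $\phi\neq\pi$ of this disc.

Let $E(y)=y^2/I+(2\pi-y)^2/I'$, so that $\varrho_0=E(\pi)-E(\phi_0\pm s)$. First,
\[
\varrho_{I,I}(|\phi|)\geq\frac{\pi^2-(\phi_0+s)^2}I\geq\varrho_0,
\]
with equality throughout only at $\phi=\pi$. Next, $|2\pi-\phi|\leq y:=2\pi-\phi_0+s$. As long as $y\leq\pi I'/\ell$,
\begin{align*}
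\varrho_{\ell,I'}(y)-\varrho_0&=\frac{\pi^2}\ell+\frac{(y-\pi)^2}{I'-\ell}+\frac{(2\pi-y)^2}I-E(\pi)\\
&\geq\frac{\pi^2}\ell+\frac{\pi^2}{\kappa-\ell}-\frac{\pi^2}I-\frac{\pi^2}{\kappa-I}>0.
\end{align*}
We have $y<\pi I'/\ell$ at $s=0$. The last inequality prevents $y$ from reaching $\pi I'/\ell$, where the profile vanishes. This proves the claim.

By Lemma \ref{lem-wall}, near $\pi$ we have $\Upsilon_k=w^{\nu-k}g_k$, where $g_k$ is holomorphic, $|g_k|\leq M^{k+1}k!$, and
\begin{equation}\label{gk}
g_k(\pi)=K_0\,2^{-k}\,\nu(\nu-1)\cdots(\nu-k+1)\,[s^k]\Omega_\nu(s).
\end{equation}
Here $K_0$ is a product of $\sin\beta'$, powers of $\sin t\beta/\sin\beta$ with $0<t<I$, and powers of $\sin t\beta'/\sin\beta'$ with $0<t<I'$. So $K_0>0$.

We now sharpen the constant $M$. The functions $k^{-1}\log|g_k/k!|$ are subharmonic and uniformly bounded above near $\pi$. Let $v$ be the upper regularization of their upper limit, which is subharmonic or identically $-\infty$. For real $\phi<\pi$ close to $\pi$, the radius bound $\varrho_{I,I}$ gives $v(\phi)\leq\log(I/(\pi+\phi))$. A segment is not thin at its endpoint \cite[Section 3.8]{Ransford}, so $v(\pi)\leq-\log(2\beta)$. By Hartogs' lemma \cite[Section 3.4]{Ransford},
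\[
|g_k|\ll k!\,(2\beta-\beta')^{-k}
\]
in a neighbourhood of $\pi$. On the other hand, $\varrho_0\leq2(\beta-\beta')|w|$. Combine this with Cauchy's estimate for the derivatives of $g_k$, and with the claim away from $\pi$. We find $\lambda<1$ such that, for each fixed $n\geq0$,
\begin{equation}\label{dom}
|\Upsilon_k^{(n)}(\phi)|\ll_n k!\,\lambda^k\,|w|^{\nu-n}\varrho_0^{-k}\qquad(|\phi-\phi_0|<d).
\end{equation}

\medskip
\emph{Step 3: the large order behaviour.}
Put $A_N=\Gamma(N+\frac12)S^{-N}(2N)^{-\nu-1}$. For fixed $k$, the only singularity of $\Upsilon_k$ on the closed disc is $\pi$. Darboux's theorem gives
\[
\frac{\Upsilon_k^{(2m)}(\phi_0)}{(2m)!}=\frac{g_k(\pi)+o(1)}{\Gamma(k-\nu)}(2m)^{k-\nu-1}d^{\nu-k-2m}.
\]
Using $(2m)!/(4^mm!)=\Gamma(m+\frac12)/\sqrt\pi$ and \eqref{gk}, we obtain
\begin{equation}\label{lim}
\lim_{N\to\infty}\frac{A_{N,k}}{A_N}=\frac{K_0d^\nu}{\sqrt\pi\,\Gamma(-\nu)}\,(\beta'-\beta)^k\,[s^k]\Omega_\nu(s).
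\end{equation}

To sum over $k\geq1$, apply Cauchy's formula on the circle $s=d\sqrt{m/N}$, on which $\varrho_0=Sk/N$. For $k\leq N/2$ use \eqref{dom} with a fixed $n>\nu+1$. As $d-s\geq d/(2N)$, the integral of $|w|^{\nu-n}$ over the circle is $O(N^{n-\nu-1})$. Hence
\[
|A_{N,k}|\ll\Gamma(m+\tfrac12)\,k!\,\frac{N^N}{m^mk^k}\,\lambda^kS^{-N}N^{-\nu-1}\ll\sqrt k\,\lambda^kA_N.
\]
For $k>N/2$ use $n=0$. The same estimate then holds with an extra factor $N^{\nu+1}$, so these terms contribute $o(A_N)$ in total. By dominated convergence we may sum \eqref{lim} over $k$.

The Taylor series of $\Omega_\nu$ converges for $|s|<\min(2\beta,2\pi-2\beta)$. This includes $s=\beta'-\beta$, because $\beta\leq2\pi/3$. Therefore
\[
\lim_{N\to\infty}\frac1{A_N}\sum_{k=0}^NA_{N,k}=\frac{K_0d^\nu\sin\beta}{\sqrt\pi\,\Gamma(-\nu)}\Big(\frac{\beta-\beta'}{\cos\beta'-\cos\beta}\Big)^{\nu+1}.
\]
This is nonzero since $\nu\notin\N$. As $A_N$ grows factorially, the series \eqref{terms} diverges. \qed

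\section{Classification of the modular triples}\label{sec-class}

\subsection{A positive definite form}
Recall the matrix $K$ of Lemma \ref{lem-asy}. In this section a prime denotes the image under $\xi\mapsto\xi^{p-2}$.

\begin{lemma}\label{lem-form}
The form $\|v\|^2=v^\tr(K-K')v$ is positive definite. For $0\leq i\leq l\leq r$, the distance $\|e_l-e_i\|$ increases when the interval $[i,l]$ is enlarged.
\end{lemma}
\begin{proof}
Let $L$ be the matrix with $L^\tr e_i=e_i-e_{i-1}$, so that $T=L^\tr L$. Put $X=(1+\frac12L\Lambda L^\tr)^{-1}$. Then $LKL^\tr=1-X$, so the Gram matrix of the vectors $e_i-e_{i-1}$ is $X'-X$. It suffices to show that $X'-X$ is positive definite and has positive entries.

Put $\alpha=\pi/p$. We have $Q_i'^2=\sin^2(2(i+1)\alpha)/\sin^2(2\alpha)<Q_i^2$. This number exceeds $1$ for $i<r$ and lies in $(0,1)$ for $i=r$. Since $Le_r=e_r$, we get $X^{-1}>X'^{-1}>0$ as quadratic forms. Hence $X'>X>0$, and in particular $X_{ii}'>X_{ii}>0$.

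For the other entries put $\lambda_l=r+\frac12-l$ and $P_l(\theta)=\cos(\lambda_l\theta)/\sin\theta$. Then $P_{l-1}P_{l+1}=P_l^2-1$ and $P_{r+1}=P_r$. Also $P_l(\alpha)^2=Q_l^2$ and $P_l(\pi-2\alpha)^2=Q_l'^2$. By logarithmic differentiation, $U_l=\cot\theta+\lambda_l\tan\lambda_l\theta$ satisfies
\[
U_{l-1}-2U_l+U_{l+1}=\frac{2U_l}{P_l^2-1},\qquad U_{r+1}=U_r.
\]
Let $z_l$ and $\widetilde z_l$ be the values of $U_{l-1}-U_l$ at $\theta=\alpha$ and $\theta=\pi-2\alpha$. The last display shows that rows $2,\dots,r$ of $X^{-1}z$ and of $X'^{-1}\widetilde z$ vanish.

Write $1-y\cot y=\sum_{n\geq1}b_ny^{2n}$, where $b_n>0$. Then $\alpha z_l$ and $-2\alpha\widetilde z_l$ are the increments over $[\lambda_l\alpha,\lambda_{l-1}\alpha]\subset(0,\pi/2)$ of
\[
y\tan y=\sum_{n\geq1}(4^n-1)b_ny^{2n}\quad\text{and}\quad1-2y\cot2y=\sum_{n\geq1}4^nb_ny^{2n},
\]
respectively. So both are positive. Since $4^n/(4^n-1)$ decreases with $n$, the derivative of the second series divided by that of the first decreases with $y$. By Cauchy's mean value theorem, $-\widetilde z_l/z_l$ increases with $l$.

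The matrices $X^{-1}$ and $X'^{-1}$ are tridiagonal with nonzero entries next to the diagonal. So from the diagonal downwards, each column of $X$ is proportional to $z$, and each column of $X'$ to $\widetilde z$. For $l\geq i$ we conclude that
\[
X_{li}'=X_{ii}'\,\frac{\widetilde z_l}{\widetilde z_i}>X_{ii}\,\frac{z_l}{z_i}=X_{li}.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem-ellipsoid}
If $u\in\N^{r-1}\times\Z$ and $\|u\|^2=\sum_{i=1}^ru_i\|e_i\|^2$, then $u\in\{e_0,\dots,e_r\}$.
\end{lemma}
\begin{proof}
Put $u_0=1-|u|$ and $v_k=u_0+\cdots+u_k$. These are integers with $v_0\leq\cdots\leq v_{r-1}$ and $v_r=1$. Let $m$ be the least index with $v_m\geq1$, and put $d_i=\|e_i-e_m\|^2$. The hypothesis and summation by parts give
\[
\|u-e_m\|^2=\sum_{i=0}^ru_id_i=\sum_{k=0}^{m-1}v_k(d_k-d_{k+1})+\sum_{k=m}^{r-1}(1-v_k)(d_{k+1}-d_k).
\]
By Lemma \ref{lem-form}, no term on the right is positive. So $u=e_m$.
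\end{proof}

\subsection{Proof of Theorem \ref{thm-main}}
The listed triples are modular by \eqref{AG} and Theorem \ref{thm-theta}. Conversely, let $u\in\Q^r$, and suppose that $G(u)$ or $F(u)$ becomes modular after multiplication by a rational power of $q$. Divide it by the corresponding modular sum with $u=0$. The quotient is a modular function with value $Q^u$ at the cusp $0$. In either case, Lemma \ref{lem-asy} shows that
\begin{equation}\label{exp}
\Phi(u;h)=e^{bh}\quad\text{for some }b\in\Q.
\end{equation}
Then also $\Phi^\sigma(u;h)=e^{bh}$, and Theorem \ref{thm-div} gives $u_1,\dots,u_{r-1}\in\N$.

Next we show that $u_r\in\Z$. By the theorem of Calegari, Dimitrov and Tang \cite{CDT}, a modular form with integer Fourier coefficients, holomorphic on the upper half plane, is modular for a congruence subgroup. A congruence modular function with rational coefficients has cyclotomic coefficients at every cusp \cite[Chapter 6]{Shimura}. So $Q^u$ lies in an abelian number field; this use of \cite{CDT} also appears in \cite[Lemma 2.3]{HB3}. Hence $Q_r^{u_r}$ lies in an abelian number field too.

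Now $Q_r^{-1}=2\sin(\pi/(2p))$ is an algebraic integer in $(0,1)$ with all conjugates in $(-2,2)$. Suppose that $u_r$ has denominator $n\geq2$. Then $y=Q_r^{-1/n}$ is a real algebraic integer in an abelian field. So its conjugates are real, nonzero, and less than $\sqrt2$ in absolute value. The algebraic integer $y^2-1$ then has all conjugates in $(-1,1)$, so it is zero. This contradicts $y<1$.

Finally, $\Phi_1(0)=0$ and Lemma \ref{lem-asy} give
\[
\Phi_1(u)-\sum_{i=1}^ru_i\Phi_1(e_i)=-\frac14\Big(u^\tr Ku-\sum_{i=1}^ru_iK_{ii}\Big).
\]
The left side is rational, because \eqref{exp} holds for $u$ and for each $e_i$. So the right side is unchanged when $K$ is replaced by $K'$. This says that $\|u\|^2=\sum u_i\|e_i\|^2$. By Lemma \ref{lem-ellipsoid}, $u=e_{s-1}$ for some $1\leq s\leq r+1$. The constant $C$ is then determined, since no nonzero power of $q$ is modular. \qed

\end{document}
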